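\documentclass{amsart}
\usepackage{amsthm, amssymb, amsmath, amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\THC}{THH^{\bullet}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Tot}{Tot}
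\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}

\title[String topology of $BG$ over the sphere spectrum]{String topology prospectra and Hochschild cohomology over the sphere spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a connected compact Lie group $G$, Gruher and Westerland identified the homology of the string topology prospectrum $LBG^{-TBG}$, over a field, with the Hochschild cohomology of $C^*(BG)$. We determine when this holds over the sphere spectrum. For any compact Lie group, the canonical map from the limit of $LBG^{-TBG}$ to the topological Hochschild cohomology of the Spanier--Whitehead dual $DBG$ is a $p$-adic equivalence if and only if $\pi_0G$ is a $p$-group. Under the same condition $\Sigma^\infty G_+$ and $DBG$ are $p$-adically Koszul dual, although the Eilenberg--Moore theorem fails for them. The proof uses the Segal conjecture. Without completion, the map is an equivalence only for the trivial group. We also give the exact criterion over every connective complex orientable ring spectrum.
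\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a compact Lie group, not necessarily connected. Gruher and Salvatore \cite{GSa} attached to the free loop space of $BG$ a tower of ring spectra $LBG^{-TBG}$, whose products are modelled on the Chas--Sullivan product. It is dual to a co-ring spectrum $LBG^{-ad}$. For connected $G$ and coefficients in a field, Gruher and Westerland \cite[Theorem 1.3]{GW} obtained ring isomorphisms
\begin{equation}\label{gw_eq}
H_*^{pro}(LBG^{-TBG}) \cong H^{-*}(LBG^{-ad}) \cong HH^*(C^*(BG)) \cong HH^*(C_*(G)).
\end{equation}
We ask whether the field can be replaced by the sphere spectrum $S$, and which disconnected groups can be allowed.

\subsection{Equivalences of ring spectra}

Write $DX = F(\Sigma^\infty X_+, S)$ and $S[G] = \Sigma^\infty G_+$, and let $\THC$ denote topological Hochschild cohomology. Since $DBG$ is the endomorphism ring of the $S[G]$-module $S$, there is a canonical map of $E_2$-ring spectra
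$$\kappa: \THC(S[G]) \longrightarrow \THC(DBG).$$

\begin{theorem}\label{main_thm}
Let $p$ be a prime. The map $\kappa$ is a $p$-adic equivalence if and only if $\pi_0 G$ is a $p$-group. In that case, and in particular at every prime if $G$ is connected, the following ring spectra have equivalent $p$-completions:
\begin{enumerate}
\item $\holim LBG^{-TBG}$, with the string topology product;
\item $F(LBG^{-ad}, S)$, with the product dual to the fusion coproduct;
\item $\THC(DBG)$;
\item $\THC(S[G])$.
\end{enumerate}
\end{theorem}

The equivalences among (1), (2) and (4) come from \cite{GW}; what is new is the comparison with (3). The closest earlier results concern finite complexes. Cohen and Jones \cite{CJ} related $LM^{-TM}$ to $\THC(DM)$ for a simply connected closed manifold $M$. Blumberg and Mandell \cite[Theorem A]{BM} proved that $\THC(DX)$ and $\THC(S[\Omega X])$ are equivalent $E_2$-ring spectra for a simply connected finite complex $X$. Their theorem rests on Koszul duality, and so does ours.

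\begin{theorem}\label{koszul_thm}
The action map $S[G] \to \End_{DBG}(S)$ is a $p$-adic equivalence if and only if $\pi_0G$ is a $p$-group.
\end{theorem}

The action map is dual to the Eilenberg--Moore map $S \wedge_{DBG} S \to DG$, and the usual way to prove such a theorem is to show that the latter is an equivalence \cite{DGI}. Here that is false. For $G = S^1$, the Segal conjecture makes the source $p$-adically connective, whereas the target has a cell in dimension $-1$. We show instead that the cofibre, though nonzero, admits no nonzero maps to the $p$-complete sphere $S_p$. There is no such theorem for all simply connected spaces of finite type: by a result of Lee (see \cite{Yuan}), the dual of $K(\Z/p,2)$ is $p$-adically just $S$.

The completion in these statements cannot be removed.

\begin{theorem}\label{integral_thm}
The map $\kappa$ is an equivalence if and only if $G$ is trivial. If $G$ is connected and nontrivial, then the fibre of $\kappa$ is rational, and $\THC(DBG)$ has a homotopy group of cardinality greater than the continuum. It is therefore not equivalent to $\holim LBG^{-TBG}$ by any map.
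\end{theorem}

\subsection{Other coefficients}

For a commutative ring spectrum $R$, put $R[G] = R \wedge G_+$ and $R^{BG} = F(BG_+, R)$. The next theorem contains Theorems \ref{main_thm} and \ref{koszul_thm} as well as (\ref{gw_eq}).

\begin{theorem}\label{coeff_thm}
Let $R$ be either $S_p$ or a connective, complex orientable, commutative ring spectrum (for example $MU$, $ku$, or any ordinary commutative ring). The following are equivalent:
\begin{enumerate}
\item The $E_2$-map $\kappa_R: \THC_R(R[G]) \to \THC_R(R^{BG})$ is an equivalence. \label{kappa_item}
\item The action map $R[G] \to \End_{R^{BG}}(R)$ is an equivalence. \label{dc_item}
\item The functor $M \mapsto M^{hG}$, from perfect $R$-modules with $G$-action to $R^{BG}$-modules, is fully faithful. \label{ff_item}
\item $R$ is $\ell$-complete for every prime $\ell$ dividing $|\pi_0 G|$. \label{complete_item}
\end{enumerate}
\end{theorem}

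Over a field, the sufficiency of (\ref{complete_item}) is known: it follows from the Eilenberg--Moore theorem in the form of \cite{DGI, GSh} together with Keller's theorem \cite{Keller}. For unitary groups and complex orientable $R$, it is a form of the unipotence results of Mathew, Naumann and Noel \cite{MNN}. The main points of Theorem \ref{coeff_thm} are the case $R = S_p$ and the implication from (\ref{kappa_item}) to (\ref{complete_item}). That implication concerns the map $\kappa_R$, not abstract isomorphisms. We do not classify all rings for which the theorem holds, but Example \ref{bad_example} shows that being connective and $p$-complete is not enough.

The argument over the sphere runs as follows. For formal reasons, the cofibre of the Eilenberg--Moore map carries a $G$-action whose norm map is null. In section \ref{segal_section} we deduce from the Segal conjecture that a spectrum with a $U(n)$-action and null norm has no nonzero maps to $S_p$. This settles the unitary groups (section \ref{koszul_section}). In section \ref{proof_section} we pass to closed subgroups of $U(n)$ and prove the converse. The last section treats the uncompleted sphere.

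We work in $\infty$-categories, so all limits, colimits, smash products and mapping objects are derived. Commutative ring spectra are $E_\infty$-rings. As in \cite{GW}, the geometric products on $LBG^{-TBG}$ and $LBG^{-ad}$ are considered up to homotopy.

\section{The ring spectra}

\subsection{Norm maps}

A spectrum with $G$-action means a functor from $BG$ to spectra, and $\Hom_G$ denotes the spectrum of equivariant maps. Let $\g$ be the adjoint representation and $d$ its dimension. We use the following standard facts; see \cite[Chapters II and IV]{LMS}, \cite{GM} and \cite{Klein}.

\begin{enumerate}
\item[(N1)] For the translation action on $G$, there is an equivariant equivalence $DG \simeq G_+ \wedge S^{-\g}$. Hence the induced object $G_+ \wedge Z$ is equivalent to the coinduced object $\Sigma^d F(G_+, Z)$.

\item[(N2)] There is a natural norm map $\Nm_G: (S^{\g} \wedge Z)_{hG} \to Z^{hG}$, with cofibre $Z^{tG}$. It is an equivalence on the thick subcategory generated by induced objects. So if $EG$ is a sequential colimit of finite free $G$-complexes $V_m$, the norm is identified with
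$$Z^{fG} := \colim_m \, ({V_m}_+ \wedge Z)^{hG} \longrightarrow Z^{hG}.$$
The same $V_m$ serve for all closed subgroups, which makes norm maps compatible with restriction.

\item[(N3)] Let $N = T \rtimes W$, with $T$ a torus and $W$ finite. If $Z$ has an $N$-action, then $\Nm_T$ is $W$-equivariant, where $N$ acts on $S^{\ft}$ by the adjoint action. This is the Adams isomorphism for the normal subgroup $T$.

\item[(N4)] For a closed subgroup $H$, the transfer gives an equivariant composite $S \to \Sigma^\infty G/H_+ \to S$ of degree $\chi(G/H)$. If this is prime to $p$, then $Z_{hG}$ is a $p$-adic retract of $Z_{hH}$.
\end{enumerate}

\subsection{The string topology of $BG$}

Fix a commutative ring spectrum $R$, and write
$$B = R[G], \qquad A = R^{BG}.$$
For a $B$-bimodule $M$, let $M^{ad}$ be $M$ with the conjugation action of $G$. The bimodule $B$ is induced from the trivial module along the diagonal of $G$, so
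\begin{equation}\label{ad_eq}
\THC_R(B, M) \simeq (M^{ad})^{hG}.
\end{equation}
For $M = B$ this is an equivalence of rings: both sides are the endomorphisms of the functor from $BG$ to $B$-modules which picks out the free module.

Theorem 1.1 of \cite{GW} identifies $LBG^{-TBG}$, as a pro-ring spectrum, with the tower $F({V_m}_+, S[G]^{ad})^{hG}$, where the $V_m$ are Stiefel manifolds. Theorem 1.2 there identifies the co-ring spectrum $LBG^{-ad}$ with $(DG)_{hG}$, for the conjugation action. Connectedness plays no part in these two results. Since the $V_m$ are finite, we obtain equivalences of ring spectra
\begin{equation}\label{geom_eq}
\holim \, (R \wedge LBG^{-TBG}) \simeq F(LBG^{-ad}, R) \simeq (B^{ad})^{hG} \simeq \THC_R(B).
\end{equation}

\subsection{The comparison map}

The construction of $\kappa_R$ is due to Keller \cite{Keller} in the differential graded setting and to Blumberg and Mandell \cite[Theorem E]{BM} for spectra. We recall it in the form that we need.

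The trivial $B$-module $R$ has endomorphism ring $A$, so it defines a functor $R \wedge_A -$ from $A$-modules to $B$-modules. Consider pairs of $R$-linear, colimit preserving endofunctors of these two categories, with an equivalence making them commute with $R \wedge_A -$. Such pairs form a monoidal category. The endomorphisms of its unit form an $E_2$-algebra, which is the pullback of
$$\THC_R(B) \longrightarrow \End_{B \wedge_R A}(R) \longleftarrow \THC_R(A),$$
and both projections are $E_2$-maps. The middle term is $\THC_R(A, \End_B(R))$, so the right arrow is an equivalence. The pullback is therefore $\THC_R(B)$, and its projection to $\THC_R(A)$ is $\kappa_R$.

The middle term is also $\THC_R(B, \End_A(R))$. For an $R$-module $M$, define the $B$-bimodule
$$K(M) = \fib\big(M \wedge G_+ \to \Hom_A(R, M)\big),$$
and put $K = K(R)$, the fibre of the action map. By (\ref{ad_eq}),
\begin{equation}\label{fib_eq}
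\fib(\kappa_R) \simeq (K^{ad})^{hG}.
\end{equation}
Let $Q$ be the cofibre of the Eilenberg--Moore map $R \wedge_A R \to F(G_+, R)$. This map is the matrix coefficient map of the action of $B$ on the $A$-module $R$. So applying $\Hom_R(-, M)$ to it gives the map which defines $K(M)$, and as $R$-modules
\begin{equation}\label{dual_eq}
K(M) \simeq \Hom_R(Q, M).
\end{equation}

\section{Consequences of the Segal conjecture}\label{segal_section}

Fix a prime $p$. The goal of this section is the following result.

\begin{theorem}\label{norm_thm}
Let $Y$ be a spectrum with an action of $U(n)$ whose norm map is null. Then $F(Y, S_p) \simeq 0$.
\end{theorem}

Spectra with no nonzero maps to the sphere are studied in \cite[\S 3]{Ravenel} and \cite{HP}; the best known examples are $H\F_p$ and $MU$.

We use Carlsson's theorem \cite{Carlsson} in this form: if $P$ is a finite $p$-group and $Z$ is a finite genuine $P$-spectrum, then $Z^P \to Z^{hP}$ is a $p$-adic equivalence. With the tom Dieck splitting \cite[V.11]{LMS}, it gives a $p$-adic equivalence
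\begin{equation}\label{segal_eq}
\bigvee_{(H)} \Sigma^\infty B(W_PH)_+ \longrightarrow DBP,
\end{equation}
where $H$ runs over conjugacy classes of subgroups and $W_PH = N_P(H)/H$. On the summand $H = 1$ this is the norm. If $P$ is abelian, then on the summand $H$ it is the norm of $P/H$ followed by $DB(P/H) \to DBP$.

\subsection{Limit arguments}

We pass from finite groups to Lie groups by finite approximation, as in Feshbach's work on the Segal conjecture \cite{Feshbach}. Let $N = T \rtimes W$, with $T$ a torus and $W$ finite. Let $T_k \leq T$ be the subgroup of elements of order dividing $p^k$, and put $N_k = T_k \rtimes W$.

\begin{lemma}\label{limit_lem}
If $Z$ is a finite spectrum with $N$-action, the restriction maps
$$Z^{hN} \to \lim_k Z^{hN_k}, \qquad Z^{fN} \to \lim_k Z^{fN_k}, \qquad Z^{tN} \to \lim_k Z^{tN_k}$$
are $p$-adic equivalences.
\end{lemma}

\begin{proof}
Put $Z_k = F((N/N_k)_+, Z)$, so that $Z^{hN_k} = Z_k^{hN}$ and $Z^{fN_k} = Z_k^{fN}$. The spaces $N/N_k = T/T_k$ are tori, and the maps between them are $p$th power maps. Their homotopy colimit is thus mod $p$ acyclic, so $Z \to \lim Z_k$ is a $p$-adic equivalence. Homotopy fixed points commute with this limit. So does $(S^{\ft} \wedge -)_{hN}$, because the $Z_k$ are uniformly bounded below and $BN$ has finite skeleta. The third statement follows on taking cofibres.
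\end{proof}

Call a spectrum $Z$ \emph{$p$-visible} if $F(Y, Z^\wedge_p) \simeq 0$ whenever $F(Y, S_p) \simeq 0$. Such spectra form a thick subcategory which contains $S$ and is closed under limits and $p$-adic equivalence.

\begin{lemma}\label{visible_lem}
If $U$ is a finite product of unitary groups, then $\Sigma^\infty BU_+$ is $p$-visible.
\end{lemma}

\begin{proof}
We first show that $Z_{hP}$ is $p$-visible for every finite group $P$ and finite genuine $P$-spectrum $Z$. By (N4) we may take $P$ to be a $p$-group, and we induct on its order. The spectrum $Z^{hP}$ is a limit of finite spectra, so $Z^P$ is $p$-visible by Carlsson's theorem. The isotropy filtration of $Z^P$ is finite, and has one quotient $(\Phi^H Z)_{hW_PH}$ for each conjugacy class of subgroups. Here $\Phi^H Z$ is a finite genuine $W_PH$-spectrum. The quotients with $H \neq 1$ are $p$-visible by induction. Hence so is the remaining one, which is $Z_{hP}$.

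The normalizer of a maximal torus in $U$ has the form $N = T \rtimes W$. By Lemma \ref{limit_lem}, the spectrum $\Sigma^\infty BN_+ \simeq (S^{-\ft})^{fN}$ is $p$-adically equivalent to a limit of the spectra $(S^{-\ft})_{hN_k}$. It is therefore $p$-visible. Since $\chi(U/N) = 1$, the lemma follows from (N4).
\end{proof}

\subsection{Splitting the transfer}

Nonequivariant $p$-adic splittings of $DBG$ were obtained by Lee \cite{Lee}. For tori we need a splitting which respects the Weyl group.

\begin{lemma}\label{torus_lem}
Let $N = T \rtimes W$. After $p$-completion, the norm map
$$\Nm_T: \Sigma^\infty BT_+ \longrightarrow (S^{-\ft})^{hT} = S^{-\ft} \wedge DBT$$
has a $W$-equivariant retraction.
\end{lemma}

\begin{proof}
We construct a natural complement. Let $\cP$ be the finite poset of nontrivial subgroups of $T_1$, with an arrow $E' \to E$ when $E \leq E'$. For $P = T$ or $P = T_k$ with $k \geq 1$, put
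$$J(P) = \colim_{E \in \cP} DB(P/E).$$
It comes with a map to $DBP$. We claim that the composite $J(P) \to DBP \to S^{tP}$ is a $p$-adic equivalence.

Suppose that $P = T_k$. For $1 \neq H \leq P$, let $\Delta_H$ be the free $\cP$-diagram generated by $\Sigma^\infty B(P/H)_+$ at the object $H \cap T_1$. Its value at $E$ is $\Sigma^\infty B(P/H)_+$ if $E \leq H$ and zero otherwise, and its colimit is $\Sigma^\infty B(P/H)_+$. The maps
$$\Sigma^\infty B(P/H)_+ \xrightarrow{\ \Nm\ } DB(P/H) \longrightarrow DB(P/(H \cap T_1))$$
determine a map of diagrams $\bigvee_{H \neq 1} \Delta_H \to DB(P/-)$. At the object $E$ it is the $p$-adic equivalence (\ref{segal_eq}) for $P/E$. Thus $J(P) \to DBP$ is $p$-adically the inclusion of the summands with $H \neq 1$, and the claim holds for $P$.

The map $\colim_k B(T_k/E) \to B(T/E)$ has the mod $p$ acyclic fibre $\colim_k T/T_k$. As $\cP$ is finite, it follows that $J(T) \to \lim J(T_k)$ is a $p$-adic equivalence. Lemma \ref{limit_lem} now gives the claim for $T$.

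The map $J(T) \to DBT$ is natural in automorphisms of $T$. By (N3), the map
$$\Sigma^\infty BT_+ \vee (S^{-\ft} \wedge J(T)) \longrightarrow S^{-\ft} \wedge DBT$$
is therefore $W$-equivariant. By the claim it is a $p$-adic equivalence.
\end{proof}

Let $t_G \in \pi_0 (S^{-\g})^{hG}$ be the image of the base point under $\Nm_G: \Sigma^\infty BG_+ \to (S^{-\g})^{hG}$. By naturality of the norm, $t_G$ is the image of a generator of $\pi_0 (G_+ \wedge S^{-\g})^{hG} \cong \Z$.

\begin{proposition}\label{split_prop}
For $U = U(n)$, there is a map $\rho: (S^{-\fu})^{hU} \to S_p$ such that $\rho(t_U)$ is a unit in $\Z_p$.
\end{proposition}

\begin{proof}
Let $N = T \rtimes W$ be the normalizer of the diagonal torus, and let $P$ be a Sylow $p$-subgroup of $W$. We pass in turn from $U$ to $N$, to $W$, and to $P$.

Restriction, followed by the dual of $S^{\ft} \to S^{\fu}$, gives a commutative diagram
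$$\begin{CD}
(U_+ \wedge S^{-\fu})^{hU} @>>> (U_+ \wedge S^{-\fu})^{hN} @>>> (U_+ \wedge S^{-\ft})^{hN} \\
@VVV @VVV @VVV \\
(S^{-\fu})^{hU} @>>> (S^{-\fu})^{hN} @>>> (S^{-\ft})^{hN}.
\end{CD}$$
Let $X = N \backslash U$. This is a closed connected manifold with $\chi(X) = 1$, whose tangent bundle is associated to $\fu/\ft$. By (N1), the first map in the top row is the unit $S \to DX$, so it picks out a generator of $H_0(DX) \cong \Z$. By (N2), the second is the map $X^{-TX} \to \Sigma^\infty X_+$ given by the zero section of $TX$. A generator of $H_0(X^{-TX})$ is a twisted fundamental class of $X$, and the second map caps it with the Euler class. The top row therefore has degree $\pm\chi(X) = \pm 1$. The right vertical map sends the class of a point of $X$ to $t_N$. So the bottom row sends $t_U$ to $\pm t_N$.

Lemma \ref{torus_lem} provides a $W$-map $\rho_T: (S^{-\ft})^{hT} \to S_p$, with trivial action on the target, such that $\rho_T \circ \Nm_T$ is induced by $BT \to *$. The $W$-map
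$$\Sigma^\infty W_+ = (\Sigma^\infty N_+)_{hT} \simeq (N_+ \wedge S^{-\ft})^{hT} \longrightarrow (S^{-\ft})^{hT} \xrightarrow{\ \rho_T\ } S_p$$
is then induced by $W \to *$. Taking homotopy fixed points, we find that $\rho_T^{hW}: (S^{-\ft})^{hN} \to S_p^{hW}$ sends $t_N$ to $\pm t_W$.

Finally, $t_W$ is the class of a free $W$-orbit, so it restricts to $[W:P]\, t_P$. Projection to the summand $H = 1$ in (\ref{segal_eq}), followed by $BP \to *$, is a map $S_p^{hP} \to S_p$ sending $t_P$ to $1$. The composite $\rho$ of all these maps has $\rho(t_U) = \pm [W:P]$.
\end{proof}

\subsection{The proof of Theorem \ref{norm_thm}}

Put $U = U(n)$ and $Y' = S^{\fu} \wedge Y$. We first show that
\begin{equation}\label{orbit_eq}
F(Y'_{hU}, S_p) \simeq 0.
\end{equation}
The map $\rho$ extends over the $p$-completion of its source, which is $(S^{-\fu} \wedge S_p)^{hU}$. Give $S_p$ the trivial action, and consider
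$$u = \rho \circ \Nm_U: (S_p)_{hU} \longrightarrow S_p.$$
Its adjoint is an equivariant map $\tilde{u}: S_p \to S_p$ of degree $\rho(t_U)$, which is thus an equivalence. Let $f: Y' \to S_p$ be any equivariant map. By naturality,
$$\Nm_U \circ f_{hU} \simeq (S^{-\fu} \wedge f)^{hU} \circ \Nm_U,$$
and the right side is null because the norm of $Y$ is null. Hence $u \circ f_{hU}$ is null. Its adjoint is $\tilde{u} \circ f$, so $f$ is equivariantly null. Applying this to all suspensions and desuspensions of $Y$ proves (\ref{orbit_eq}).

To remove the homotopy orbits, we resolve the free object by objects with trivial action. Put $M_0 = \Sigma^\infty U_+$, and let $M_{k+1}$ be the fibre of the unit map $M_k \to (M_k)_{hU}$, where the target has the trivial action. Since $BU$ is simply connected, this unit map is bijective on $\pi_k$ and surjective on $\pi_{k+1}$ when $M_k$ is $k$-connective. By induction $M_k$ is $k$-connective, so $\lim (M_k)^\wedge_p \simeq 0$.

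On homotopy orbits, the unit map becomes a section of the projection $BU_+ \wedge (M_k)_{hU} \to (M_k)_{hU}$. Its fibre is thus $\Sigma^{-1} BU \wedge (M_k)_{hU}$, and so
$$(M_k)_{hU} \simeq (\Sigma^{-1} \Sigma^\infty BU)^{\wedge k}.$$
This is a desuspension of a retract of $\Sigma^\infty B(U^k)_+$, and is $p$-visible by Lemma \ref{visible_lem}. By (\ref{orbit_eq}), every map in the tower $\Hom_U(Y', (M_k)^\wedge_p)$ is therefore an equivalence. The limit of the tower is zero, so $\Hom_U(Y', (M_0)^\wedge_p) \simeq 0$. By (N1) this spectrum is $F(Y, S_p)$. \qed

\section{Koszul duality}\label{koszul_section}

We return to an arbitrary commutative ring spectrum $R$. Call an $R$-module $Y$ \emph{invisible} if $\Hom_R(Y, R) \simeq 0$. Invisible modules are closed under colimits, desuspensions, retracts, and smash products with arbitrary $R$-modules.

\subsection{Good modules}

Let $\cC_G$ be the category of $R$-modules with $G$-action, and let $\one$ be $R$ with the trivial action. From now on $\Hom_G$ denotes maps in $\cC_G$. Let $\cD_G \subset \cC_G$ consist of the objects which are perfect as $R$-modules. In order to make $\one$ compact, we pass to $\cE_G = \mathrm{Ind}(\cD_G)$, whose mapping $R$-modules we denote by $\Hom$. If $X \in \cE_G$ is given by a filtered diagram $\{X_i\}$, put
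$$|X| = \colim X_i \in \cC_G, \qquad \Gamma X = \Hom(\one, X) = \colim X_i^{hG}.$$
The norm of $|X|$ factors through the colimit of the norms of the $X_i$. Hence
\begin{equation}\label{null_eq}
\text{if } \Gamma X \simeq 0, \text{ then the norm map of } |X| \text{ is null.}
\end{equation}
If $M$ lies in the thick subcategory generated by $R[G]$, then it is compact in $\cC_G$, so $\Hom(M, X) \simeq \Hom_G(M, |X|)$. In particular, $\Hom(R[G], X)$ is the underlying $R$-module of $|X|$.

For $M \in \cD_G$, define $LM \in \cE_G$ by the cofibre sequence
$$\one \wedge_A M^{hG} \longrightarrow M \longrightarrow LM.$$
Since $\Gamma$ preserves colimits and $\Gamma \one = A$, we have $\Gamma LM \simeq 0$. Applying $|-|$ and mapping to $Z \in \cC_G$ gives a fibre sequence
\begin{equation}\label{ff_eq}
\Hom_G(|LM|, Z) \longrightarrow \Hom_G(M, Z) \longrightarrow \Hom_A(M^{hG}, Z^{hG}).
\end{equation}
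For the coinduced module $M = F(G_+, R)$, the underlying $R$-module of $|LM|$ is $Q$.

\begin{definition}
An object $M \in \cD_G$ is \emph{good} if $\Hom(M, X)$ is invisible for every $X \in \cE_G$ with $\Gamma X \simeq 0$. The ring $R$ is \emph{admissible} if $R[U(n)] \in \cD_{U(n)}$ is good for all $n$.
\end{definition}

\begin{lemma}\label{good_lem}
\begin{enumerate}
\item The good objects form a thick subcategory containing $\one$. Restriction to a closed subgroup preserves good objects.
\item Suppose that $M$ is good, and that the underlying module of $Z \in \cC_G$ has the form $\Hom_R(Y, R)$. Then $\Hom_G(M, Z) \simeq \Hom_A(M^{hG}, Z^{hG})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion is immediate. Restriction $\cE_G \to \cE_H$ preserves colimits and $\one$, so it has a right adjoint $r$ with $\Gamma r \simeq \Gamma$. The equivalence $\Hom(M|_H, X) \simeq \Hom(M, rX)$ completes the proof of (1).

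For (2), the vanishing of $\Gamma LM$ gives $\End(LM) \simeq \Hom(M, LM)$. So the $R$-algebra $\End(LM)$ is invisible. Every module $V$ over it is an $R$-module retract of $\End(LM) \wedge_R V$, and is thus invisible too. This applies to $\Hom(R[G], LM)$, the underlying module of $|LM|$. Hence $\Hom_R(|LM|, Z) \simeq 0$, and the first term of (\ref{ff_eq}) vanishes.
\end{proof}

\subsection{Application to the unitary groups}

\begin{proposition}\label{adm_prop}
The ring $S_p$ is admissible, and so is every complex orientable commutative ring spectrum.
\end{proposition}

\begin{proof}
Let $R = S_p$, and let $X \in \cE_{U(n)}$ satisfy $\Gamma X \simeq 0$. By (\ref{null_eq}) and Theorem \ref{norm_thm}, $F(|X|, S_p) \simeq 0$. The bar resolution then gives
\begin{equation}\label{bar_eq}
\Hom_R(|X|, S_p) \simeq \Tot F(R^{\wedge \bullet} \wedge |X|, S_p) \simeq 0.
\end{equation}
Thus $\Hom(R[U(n)], X)$ is invisible, as required.

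If $R$ is complex orientable, then $R[U(n)]$ lies in the thick subcategory generated by $\one$; compare \cite{MNN}. Indeed, the Thom isomorphism $R \wedge S^{\mathbb{C}^n} \simeq \Sigma^{2n}\one$ places $R \wedge (U(n)/U(n-1))_+$ in that subcategory. Inducing up the statement for $U(n-1)$ then gives the statement for $U(n)$.
\end{proof}

\section{The proofs of Theorems \ref{main_thm}, \ref{koszul_thm} and \ref{coeff_thm}}\label{proof_section}

In this section $R$ is connective and admissible. Fix an embedding $G \leq U = U(n)$. By Lemma \ref{good_lem}, every object in the thick subcategory of $\cD_U$ generated by $R[U]$ restricts to a good object of $\cD_G$.

\begin{lemma}\label{suff_lem}
If $R$ is $\ell$-complete for every prime $\ell$ dividing $|\pi_0G|$, then $R[G] \in \cD_G$ is good.
\end{lemma}

\begin{proof}
We may assume that $R \neq 0$. It is then complete at no more than one prime. If $G$ is connected, put $k = \pi_0R$. Otherwise $\pi_0 G$ is an $\ell$-group and $R$ is $\ell$-complete, and we put $k = (\pi_0 R)/\ell$. We regard the discrete ring $k$ as an $R$-algebra, and record two of its properties.

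First, if $Y \wedge_R k \simeq 0$ then $Y$ is invisible. Indeed, $\Hom_R(Y, -)$ then vanishes on $k$-modules. When $G$ is connected, the Postnikov tower of $R$ gives the assertion. Otherwise we use the Postnikov tower of $R/\ell$, whose homotopy groups are killed by $\ell^2$. It shows that the $\ell$-complete spectrum $\Hom_R(Y, R)$ vanishes mod $\ell$, so it is zero.

Second, $k[G]$ lies in the localizing subcategory of $\cC_G$ generated by $\one$. Its Postnikov tower is finite, and the layers are shifts of discrete $k[\pi_0G]$-modules. The augmentation ideal of $k[\pi_0G]$ is nilpotent, so each layer is a finite extension of modules with trivial action.

Now let $\Gamma X \simeq 0$ and put $Y = |X|$. We must show that $Y$ is invisible. Let $M$ be $R[U]$ restricted to $G$. It is good, and it is compact in $\cC_G$ because $U$ is a finite free $G$-complex. So $\Hom_G(M, Y)$ is invisible. With $E = \End_G(M)$, form the cofibre sequence
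$$\Hom_G(M, Y) \wedge_E M \longrightarrow Y \longrightarrow Y'.$$
The first term is invisible, since every term of its bar construction is. By compactness, $\Hom_G(M, Y') \simeq 0$.

The objects $Z \in \cC_G$ with $\Hom_G(M, Y' \wedge_R Z) \simeq 0$ thus form a localizing subcategory containing $\one$. It therefore contains $k[G]$. By (N1),
$$0 \simeq \Hom_G(M, Y' \wedge_R k[G]) \simeq \Sigma^d F(U_+, Y' \wedge_R k).$$
The right side has $\Sigma^d Y' \wedge_R k$ as a retract. Hence $Y'$ is invisible, and so is $Y$.
\end{proof}

\begin{lemma}\label{nec_lem}
If $\kappa_R$ is an equivalence and the prime $\ell$ divides $|\pi_0G|$, then $R$ is $\ell$-complete.
\end{lemma}

\begin{proof}
Put $M = F(S[1/\ell], R)$. This module is bounded below, and we must show that it is zero. Put $Z = K(M)^{ad} \simeq F(S[1/\ell], K^{ad})$. By (\ref{fib_eq}) we have $Z^{hG} \simeq 0$, and by (\ref{dual_eq}) the underlying module of $Z$ is $\Hom_R(Q[1/\ell], R)$.

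Write $EU$ as a sequential colimit of finite free $U$-complexes $V_m$. The modules $F({V_m}_+, R)$ are good for $G$, by (N1) and the remark at the start of this section. So Lemma \ref{good_lem}(2) gives
$$({V_m}_+ \wedge Z)^{hG} \simeq \Hom_G(F({V_m}_+, R), Z) \simeq 0.$$
By (N2), it follows that
\begin{equation}\label{vanish_eq}
(S^{\g} \wedge Z)_{hG} \simeq 0.
\end{equation}

Choose $g \in \pi_0 G$ of order $\ell$, and let $\nu = 1 + g + \dots + g^{\ell - 1} \in \pi_0 B$. This element acts on $M$ by an $A$-module map. On homotopy groups that map is multiplication by $\ell$, so it is an equivalence. As $(1-g)\nu = 0$, left multiplication by $1-g$ is zero on $\pi_* \Hom_A(R, M)$. Consequently $(1-g)b$ lifts to $\pi_* Z$ for every $b \in \pi_*(M \wedge G_+)$.

Let $c: G_+ \to S^{\g}$ be the collapse onto a small invariant ball about the identity. It is equivariant for conjugation. Since the identity component $G_0$ is parallelizable, $c$ has a nonequivariant stable section $S^d \to \Sigma^\infty (G_0)_+$. So every class in $\pi_*(M \wedge S^{\g})$ is $c(b)$ for some $b$ supported on $G_0$. Then $gb$ is supported on another component, and $c((1-g)b) = c(b)$. Hence the equivariant map
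$$S^{\g} \wedge Z \longrightarrow S^{\g} \wedge M \wedge G_+ \xrightarrow{\ c\ } M \wedge S^{\g \oplus \g}$$
is surjective on homotopy groups.

Suppose that $M \neq 0$. The representation $\g \oplus \g$ is orientable. So the lowest nonzero homotopy group of $M \wedge S^{\g \oplus \g}$ maps isomorphically to that of its homotopy orbits. It follows that $(S^{\g} \wedge Z)_{hG} \to (M \wedge S^{\g \oplus \g})_{hG}$ is nonzero, contradicting (\ref{vanish_eq}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{coeff_thm}]
By Proposition \ref{adm_prop}, both lemmas apply to $R$. Assume (\ref{complete_item}), and let $M, Z \in \cD_G$. By Lemma \ref{suff_lem}, the underlying module $\Hom(R[G], LM)$ of $|LM|$ is invisible. As $Z$ is perfect, the first term of (\ref{ff_eq}) vanishes, which proves (\ref{ff_item}). For $M = Z = F(G_+, R)$ that term is $\Hom_R(Q, R) \simeq K$, so (\ref{ff_item}) implies (\ref{dc_item}). By (\ref{fib_eq}), (\ref{dc_item}) implies (\ref{kappa_item}). By Lemma \ref{nec_lem}, (\ref{kappa_item}) implies (\ref{complete_item}).
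\end{proof}

\begin{proof}[Proof of Theorems \ref{main_thm} and \ref{koszul_thm}]
The maps $DBG \to S_p^{BG}$ and $S \to S_p$ are $p$-adic equivalences. Therefore
$$\End_{DBG}(S)^\wedge_p \simeq \Hom_{DBG}(S, S_p) \simeq \End_{S_p^{BG}}(S_p),$$
and the bimodule $K$ for $R = S_p$ is the $p$-completion of the bimodule $K$ for $R = S$. Completion commutes with homotopy fixed points, so the same holds for $\fib(\kappa_R)$. Since $S_p$ is $\ell$-complete only for $\ell = p$, both theorems follow from Theorem \ref{coeff_thm} and (\ref{geom_eq}).
\end{proof}

When $R$ is a field and $G$ is connected, taking homotopy groups in (\ref{geom_eq}) and Theorem \ref{coeff_thm} recovers (\ref{gw_eq}). There is no $\lim^1$ term, because each stage of $LBG^{-TBG}$ is a finite spectrum.

\section{Hochschild cohomology of $DBG$ before completion}

We need some information about the stable cohomotopy of $BG$.

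\begin{lemma}\label{cohomotopy_lem}
Let $G$ be connected and nontrivial, with maximal torus $T$ and Weyl group $W$, and let $p$ be a prime not dividing $|W|$. Then $A_p = S_p^{BG}$ is connective, $\pi_0 A_p = \Z_p$, and $\pi_j A_p \otimes \Q \neq 0$ for some $j \geq 1$.
\end{lemma}

\begin{proof}
Since $BN_G(T) \to BG$ is a mod $p$ equivalence, $\pi_* A_p = (\pi_* S_p^{BT})^W$. By (\ref{segal_eq}), each $S_p^{BT_k}$ is connective, with homotopy groups finitely generated over $\Z_p$. Lemma \ref{limit_lem} therefore gives $\pi_* S_p^{BT} = \lim \pi_* S_p^{BT_k}$. In particular $S_p^{BT}$ is connective, and its $\pi_0$ is the limit of the $p$-completed Burnside rings of the $T_k$.

Consider an orbit $C = T_{k+i}/H$, written additively. The group $T_k$ acts on it through the subgroup $p^iC$. If this action is nontrivial, then $C$ is a union of $|C/p^iC|$ isomorphic $T_k$-orbits, and $p^i$ divides this number. So the $k$th component of an element of the limit is a scalar modulo $p^i$ for every $i$. Thus $\pi_0 S_p^{BT} = \Z_p$.

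By Lemma \ref{torus_lem}, the $W$-module $\pi_* S_p^{BT} \otimes \Q$ contains $\widetilde{H}_*(S^{\ft} \wedge BT_+; \Q_p)$, which lies in positive degrees. This has nonzero invariants, since the product of the positive coroots in $H_*(BT; \Q_p)$ transforms by the determinant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{integral_thm}]
Take $R = S$, so that $A = DBG$. For the trivial group there is nothing to prove. If $G$ is disconnected, then by Theorem \ref{main_thm} the map $\kappa$ fails to be an equivalence at any prime not dividing $|\pi_0 G|$. So let $G$ be connected and nontrivial, and let $\mathfrak{c}$ be the cardinality of the continuum.

By Theorem \ref{koszul_thm}, $K$ vanishes modulo every prime. Hence $K$ and $(K^{ad})^{hG}$ are rational. The higher stable stems are finite, so $F(H\Q, S) \simeq \Sigma^{-1} H\Ext(\Q, \Z)$. By (\ref{dual_eq}),
\begin{equation}\label{rational_eq}
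K \simeq F(H\Q, K) \simeq F(Q, \Sigma^{-1} H\Ext(\Q, \Z)).
\end{equation}

Choose $p$ as in Lemma \ref{cohomotopy_lem}, put $A' = A_p[1/p]$, and let $j \geq 1$ be least with $\pi_j A' \neq 0$. The suspension homomorphisms of the bar constructions give a commutative square
$$\begin{CD}
\pi_j A \otimes \Q @>>> \pi_{j+1}(S \wedge_A S) \otimes \Q \\
@VVV @VVV \\
\pi_j A' @>>> \pi_{j+1}(H\Q_p \wedge_{A'} H\Q_p).
\end{CD}$$
The bottom map is an isomorphism, since the augmentation ideal of $A'$ is $j$-connective. The cofibre of $S \to \prod_q S_q$ is an Eilenberg--Mac\,Lane spectrum in degree $0$, so $A \to \prod_q S_q^{BG}$ is an isomorphism on $\pi_j$. The left map is therefore surjective. It follows that $\pi_{j+1}(S \wedge_A S) \otimes \Q$ surjects onto a nonzero $\Q_p$-vector space. Since $DG$ is finite, $\pi_{j+1} Q \otimes \Q$ has dimension at least $\mathfrak{c}$. By (\ref{rational_eq}), $\pi_{-j-2} K$ has cardinality at least $2^{\mathfrak{c}}$.

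As $G$ is connected, $H\Q \wedge G_+$ is a finite extension of shifts of the trivial module $H\Q$. Mapping it equivariantly to $K^{ad}$ shows that $K$ is a finite extension of shifts of $(K^{ad})^{hG} = \fib(\kappa)$. So $\fib(\kappa)$ has a homotopy group of cardinality greater than $\mathfrak{c}$. By (\ref{geom_eq}), the source of $\kappa$ is the limit of a tower of finite spectra, and its homotopy groups have cardinality at most $\mathfrak{c}$. The target must then have a homotopy group of cardinality greater than $\mathfrak{c}$.
\end{proof}

Theorem \ref{coeff_thm} holds for both $S_p$ and $H\F_p$, but for different reasons: over $H\F_p$ the module $Q$ vanishes, while over $S_p$ it is only invisible. The theorem fails for a ring which combines the two.

\begin{example}\label{bad_example}
Let $R = S_p \vee H\F_p$ be the trivial square-zero extension, and let $G = S^1$. By (\ref{null_eq}), Theorem \ref{norm_thm} and the bar resolution (\ref{bar_eq}), we have $K(S_p) \simeq \Hom_R(Q, S_p) \simeq 0$. Hence $K \simeq K(H\F_p)$, which is the $\F_p$-linear dual of $Q \wedge_R H\F_p$.

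Let $Q_0$ be the cofibre of the Eilenberg--Moore map over $S_p$. The ring maps $S_p \to R \to S_p$ exhibit $Q_0 \wedge_{S_p} H\F_p$ as a retract of $Q \wedge_R H\F_p$. By Lemma \ref{cohomotopy_lem}, the lowest homotopy group of $Q_0$ is $\pi_{-1} Q_0 = \Z_p$. So this retract is nonzero, and $K \neq 0$. Since $H\F_p \wedge S^1_+$ is an extension of two shifts of the trivial module, $(K^{ad})^{hG} \neq 0$ as well. Thus $\kappa_R$ is not an equivalence, although $R$ is connective and $p$-complete and $G$ is connected.
\end{example}

\end{document}
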